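\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
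\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rev}{\operatorname{rev}}

\begin{document}
\title[Diameter and components of Frobenius-Perron graphs]{The diameter and the components of the Frobenius-Perron graph of a braided fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a weakly integral braided fusion category and let $\Delta(\C)$ be the prime graph of the squared Frobenius-Perron dimensions of its simple objects. For non-degenerate $\C$ we show that $\Delta(\C)$ has diameter at most $3$ if it is connected, and that it is disconnected exactly when $\C$ arises from a pointed category by gauging a cyclic group of Frobenius type. In the second case the simple objects have three distinct dimensions and both components are complete. For arbitrary $\C$ we show that there are at most three components, with equality only for the products of $\Rep \SL(2,2^f)$, $f\geq 2$, with a pointed category. If $\C$ is integral, non-degenerate and weakly group-theoretical, we prove that the complement of $\Delta(\C)$ is bipartite. As applications, we determine the dimension sets with disconnected graph of integral modular categories, and the non-solvable braided categories with simple objects of prime power dimension.
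\end{abstract}

\maketitle

\section{Introduction}

All categories in this paper are defined over $\mathbb C$.

A finite group $G$ has two classical prime graphs: the graph $\Delta(G)$ of its irreducible character degrees and the graph $\Delta'(G)$ of its conjugacy class sizes. Both are well understood; see \cite{lewis}. The first has at most three components \cite{MSW}, and three occur only for the products of $\SL(2,2^f)$ with an abelian group \cite{LW}. The second is either connected of diameter at most $3$, or the disjoint union of two complete graphs, and the latter happens precisely for quasi-Frobenius groups with abelian kernel and complement \cite{kazarin}, \cite{BHM}, \cite{alfandary}, \cite{CD}. Moreover, the complement of $\Delta'(G)$ is bipartite \cite{DPSS}.

\medbreak
Natale and Pacheco Rodr\'\i guez \cite{NP} attached a prime graph $\Delta(\C)$ to the dimensions of the simple objects of an integral fusion category $\C$. We extend it to weakly integral categories by using the integers $(\FPdim X)^2$. The main theorem of \cite{NP} says that, for $\C$ integral, braided and non-degenerate, $\Delta(\C)$ has at most three components, and at most two if $\C$ is solvable. When $\C$ is also group-theoretical, they bound the diameter by $3$ and describe the disconnected case \cite[Theorems 1.2 and 8.5]{NP}.

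Recently Burciu \cite[Theorem 1.2]{burciu} proved that for every weakly integral non-degenerate $\C$ there are at most two components, and that $\C$ is solvable if there are two. His theorem concerns the graph of class dimensions of a braided category. That graph equals $\Delta(\C)$ for non-degenerate $\C$, but it is $\Delta'(G)$ rather than $\Delta(G)$ for $\C=\Rep G$. He also asks whether characters vanish across the two components. He proves this in special cases, among them the non-degenerate categories whose Tannakian subcategories are pointed.

\medbreak
Our first theorem gives the optimal bound for the diameter and classifies the disconnected case, for all weakly integral non-degenerate categories. The categories in the classification are the following.

\begin{definition}\label{def-gauging}
A \emph{Frobenius gauging} is the equivariantization $\D^H$ of a faithfully graded braided $H$-crossed fusion category $\D$ such that:
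\begin{enumerate}
\item[(a)] $H$ is a nontrivial cyclic group, and $\D_e$ is pointed and non-degenerate;
\item[(b)] the group of invertible objects of $\D_e$ is a product $K\times L$ of $H$-stable subgroups, where $K\neq 1$, $H$ acts trivially on $L$, and no element $h \neq e$ of $H$ fixes a nontrivial element of $K$.
\end{enumerate}
Its \emph{parameters} are $(m,n,l)=(|H|,|K|,|L|)$. Note that $m$ divides $n-1$.
\end{definition}

\begin{theorem}\label{main-nondeg}
Let $\C$ be a weakly integral non-degenerate braided fusion category. Then:
\begin{enumerate}
\item[(i)] If $\Delta(\C)$ is connected, its diameter is at most $3$.
\item[(ii)] $\Delta(\C)$ is disconnected if and only if $\C$ is a Frobenius gauging.
\item[(iii)] A Frobenius gauging with parameters $(m,n,l)$ has $lm$ invertible objects, $l(n-1)/m$ simple objects of dimension $m$, $lm(m-1)$ simple objects of dimension $\sqrt n$, and no other simple objects. Its graph is the disjoint union of the complete graphs on the prime divisors of $m$ and of $n$. Moreover $S_{XY}=0$ whenever $X$ and $Y$ are simple of dimensions $m$ and $\sqrt n$.
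\end{enumerate}
\end{theorem}

The bound in (i) is attained (Example \ref{ex-diam}). Frobenius gaugings are solvable, so the theorem contains \cite[Theorem 1.1]{NP} and the non-degenerate case of \cite[Theorem 1.2]{burciu}. Part (iii) answers the vanishing question for non-degenerate categories. The proof does not use the classification of finite simple groups.

\medbreak
The second theorem removes the non-degeneracy assumption from the main theorem of \cite{NP} and determines the extremal categories.

\begin{theorem}\label{main-braided}
Let $\C$ be a weakly integral braided fusion category. Then:
\begin{enumerate}
\item[(i)] $\Delta(\C)$ has at most three components, and at most two if $\C$ is solvable.
\item[(ii)] $\Delta(\C)$ has three components if and only if $\C\cong \Rep \SL(2,2^f)\boxtimes \Pp$ as braided fusion categories, with $f\geq 2$ and $\Pp$ pointed.
\end{enumerate}
\end{theorem}

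For integral $\C$, the bound of three was known if $\C$ is group-theoretical, and both bounds in (i) were known if $\C$ contains a non-pointed Tannakian subcategory \cite[Theorems 1.2, 7.7 and 7.9]{NP}.

\medbreak
The bound on the diameter and the completeness of the components in Theorem \ref{main-nondeg} would both follow if the complement of $\Delta(\C)$ were always bipartite. We prove this under an additional hypothesis.

\begin{theorem}\label{main-wgt}
Let $\C$ be an integral non-degenerate braided fusion category which is weakly group-theoretical. Then the complement of $\Delta(\C)$ is bipartite. If $\C$ is not solvable, then $\Delta(\C)$ is connected of diameter at most $2$.
\end{theorem}

We have not been able to drop the hypothesis that $\C$ be weakly group-theoretical in Theorem \ref{main-wgt}. No integral fusion category is known to violate it \cite[Question 2]{ENO2}.

\medbreak
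The proof of Theorem \ref{main-nondeg} consists in finding, whenever two vertices are at distance at least $4$, two simple objects whose rows in the $S$-matrix have no common nonzero entry outside the invertible objects. Their product is then a multiple of a regular element. Identities of this kind appear in \cite{BP} for the product of all simple objects, and in \cite{burciu} for two factors, conditionally on vanishing across components. The use of Burnside's lemma for coprime dimensions, and the reduction to groups whose proper quotients are abelian, are taken from \cite{ENO2} and \cite{NP}. The main work is to construct the two objects when $\C$ contains the representation category of a Frobenius group, and to recover $\C$ from them.

\medbreak
Section \ref{s-groups} collects what we need about finite groups, and Section \ref{s-braided} what we need about braided categories. Theorems \ref{main-nondeg}, \ref{main-braided} and \ref{main-wgt} are proved in Sections \ref{s-nondeg}, \ref{s-deg} and \ref{s-wgt}, respectively. Section \ref{s-appl} contains two applications.

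\section{Prime graphs of finite groups}\label{s-groups}

We write $\pi(n)$ for the set of prime divisors of $n$, and $\pi(G)=\pi(|G|)$. The \emph{prime graph} of a set of positive integers has as vertices the primes dividing some member of the set; two distinct primes are adjacent if their product divides some member. We write $p\sim q$ if $p$ and $q$ are vertices which are equal or adjacent. Vertices in different components have distance $\dist(p,q)=\infty$. A \emph{clique} is a set of pairwise adjacent vertices, and the empty graph counts as connected.

\subsection{Known results}

\begin{theorem}\label{classes} Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] A prime $p$ is not a vertex of $\Delta'(G)$ if and only if $G$ has a central Sylow $p$-subgroup \emph{(see \cite[Remark 2.4]{NP})}.
\item[(ii)] If $p\neq q$ are non-adjacent vertices of $\Delta'(G)$, then $G$ has a normal $p$-complement or a normal $q$-complement \emph{\cite[Proposition 5.1]{ito}}.
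\item[(iii)] The vertex set of $\Delta'(G)$ is a union of two cliques \emph{\cite{DPSS}}.
\item[(iv)] If $G$ is not solvable, $\Delta'(G)$ is connected of diameter at most $2$ \emph{(see \cite{CD}, \cite[Section 8]{lewis})}. \qed
\end{enumerate}
\end{theorem}

\begin{theorem}\label{degrees} Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] A prime $p$ is not a vertex of $\Delta(G)$ if and only if $G$ has a normal abelian Sylow $p$-subgroup \emph{\cite[Theorem 5.4]{michler}}.
\item[(ii)] $\Delta(G)$ has at most three components \emph{\cite{MSW}}.
\item[(iii)] It has three if and only if $G\cong \SL(2,2^f)\times A$, with $f\geq 2$ and $A$ abelian. They are then $\{2\}$, $\pi(2^f-1)$ and $\pi(2^f+1)$ \emph{\cite{LW}}. \qed
\end{enumerate}
\end{theorem}

\subsection{Just nonabelian groups}

A nonabelian finite group $G$ is \emph{just nonabelian} if its proper quotients are abelian. Every nonabelian finite group has such a quotient. If $G$ is just nonabelian, then $[G,G]$ is its only minimal normal subgroup, and by \cite[Lemma 12.3]{isaacs} it is of one of three types.
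\begin{enumerate}
\item[(A)] $G$ is an $r$-group for a prime $r$.
\item[(B)] $G=K\rtimes H$ is a Frobenius group, whose kernel $K=[G,G]$ is an elementary abelian $r$-group and whose complement $H$ is cyclic of order $m$. The nonlinear irreducible representations have dimension $m$. The class of an element $e\neq k\in K$ has size $m$, and that of an element $e\neq h\in H$ has size $|K|$.
\item[(C)] $G$ is not solvable. Then $[G,G]$ is nonabelian and has trivial centralizer.
\end{enumerate}
In types (B) and (C) the center is trivial. So in all three types every prime divisor of $|G|$ is a vertex of $\Delta'(G)$.

\begin{lemma}\label{typeC}
Let $G$ be of type \emph{(C)} and let $M=[G,G]$. Then $\pi(M)$ is a clique of $\Delta'(G)$, and every $p\in\pi(G)$ satisfies $p\sim s$ in $\Delta'(G)$ for some $s\in\pi(M)$.
\end{lemma}

\begin{proof}
A normal $p$-complement of $G$ is nontrivial, so it contains $M$, and then $p\notin\pi(M)$. The first claim now follows from Theorem \ref{classes} (ii).

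Let $p\in\pi(G)\setminus\pi(M)$ and let $P$ be a Sylow $p$-subgroup. Since $MP$ is normal in $G$, all Sylow $p$-subgroups of $G$ are $M$-conjugate to $P$. The subgroup $C_M(P)$ is proper in $M$, so its $M$-conjugates do not cover $M$. Hence some $a\in M$ commutes with no Sylow $p$-subgroup. Then $|a^G|$ is divisible by $p$ and by $|a^M|>1$.
\end{proof}

\begin{lemma}\label{typeB}
Let $G=K\rtimes H$ be of type \emph{(B)}, and let $U$ be an irreducible projective representation of a subgroup $G_0$. Suppose that $G_0$ contains an element $e\neq k\in K$ and a generator $h$ of a conjugate of $H$ such that $\tr U(k)\neq 0$ and $\tr U(h)\neq 0$. Then $G_0=G$ and $\dim U=1$.
\end{lemma}

\begin{proof}
The subgroup $\langle h\rangle$ is maximal and does not contain $k$, so $G_0=G$. For $a,b\in K$ we have $U(a)U(b)=c(a,b)U(b)U(a)$, where $c$ is a $G$-invariant alternating bicharacter. Since $\tr U(k)\neq 0$, the element $k$ lies in the radical of $c$. This radical is normal in $G$, so it equals $K$.

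Thus the operators $U(a)$, $a\in K$, commute, and $G$ permutes their common eigenspaces transitively. Since $\tr U(h)\neq 0$, one of these is stable under $h$, and therefore under $G$. So $K$ acts by scalars and $U$ is irreducible under the single operator $U(h)$.
\end{proof}

\section{Weakly integral braided fusion categories}\label{s-braided}

Our references are \cite{ENO}, \cite{ENO2} and \cite{DGNO}. Throughout this section $\C$ is a weakly integral braided fusion category with its canonical positive spherical structure and twist $\theta$.

For a simple object $X$ put $d_X=\FPdim X$. Then $d_X^2$ is an integer, and we set $\pi(X)=\pi(d_X^2)$. By definition, $\Delta(\C)$ is the prime graph of the set $\{d_X^2: X\in\Irr(\C)\}$. We call $X$ and $Y$ \emph{coprime} if $\pi(X)\cap\pi(Y)=\emptyset$.

The group of invertible objects is denoted by $\Inv(\C)$, and $\St(X)$ is the subgroup of those $\delta$ with $\delta\otimes X\cong X$. These are the invertible constituents of $X\otimes X^*$, and each has multiplicity one. In any fusion category $|\St(X)|$ divides $d_X^2$ \cite[Lemma 2.2]{DNV}. For a fusion subcategory $\B$ we write $\B'$ for its centralizer and $R_\B=\sum_{X\in\Irr(\B)}d_X X\in K(\C)\otimes\mathbb C$ for its regular element.

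\subsection{The $S$-matrix}

For every simple $Z$, the formula $\chi_Z(X)=S_{XZ}/d_Z$ defines a character of the Grothendieck ring $K(\C)$, so its values are algebraic integers. We have $\chi_Z(R_\B)=\FPdim\B$ if $Z\in\B'$, and $\chi_Z(R_\B)=0$ otherwise. Further, $|S_{XY}|\leq d_Xd_Y$, with equality if and only if $X$ and $Y$ projectively centralize each other. This in turn is equivalent to $X$ centralizing $Y\otimes Y^*$ \cite[Proposition 3.22]{DGNO}.

The following lemma is the weakly integral form of \cite[Lemma 7.1]{ENO2} and \cite[Lemmas 9.2 and 9.3]{NP}.

\begin{lemma}\label{coprime}
Let $X,Y$ be coprime simple objects with $S_{XY}\neq 0$. Then:
\begin{enumerate}
\item[(i)] $X$ and $Y$ projectively centralize each other.
\item[(ii)] Either $X\otimes Y$ is simple, or $X\otimes X^*$ and $Y\otimes Y^*$ have a common simple constituent which generates a non-pointed Tannakian subcategory centralizing $X$ and $Y$.
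\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=S_{XY}/(d_Xd_Y)$. Both $d_X^2s$ and $d_Y^2s$ are algebraic integers, hence so is $s$. By the balancing identity, $s$ is a convex combination of the roots of unity $\theta_W/(\theta_X\theta_Y)$ with weights $N_{XY}^Wd_W/(d_Xd_Y)$. These weights are rational by \cite[Theorem 3.10]{GN}. So all conjugates of $s$ lie in the unit disc. As $s\neq 0$, we get $|s|=1$, which proves (i).

If $X\otimes Y$ is not simple, then $X\otimes X^*$ and $Y\otimes Y^*$ share a simple constituent $W\neq\un$. It is not invertible, because $\St(X)$ and $\St(Y)$ have coprime orders. By (i), $W$ centralizes $X$ and $Y$, and hence itself. Since $X$ occurs in $W\otimes X$, we have $\theta_X=\theta_W\theta_X$. So $W$ generates a symmetric subcategory with trivial twist, which is Tannakian \cite[Corollary 2.50]{DGNO}.
\end{proof}

\begin{corollary}\label{pointed-tann}
Suppose that all Tannakian subcategories of $\C$ are pointed. Let $X,Y$ be simple objects, and let $p\in\pi(X)$ and $q\in\pi(Y)$ satisfy $\dist(p,q)\geq 4$. Then $S_{XY}=0$, and $S_{XZ}S_{YZ}=0$ for every non-invertible simple $Z$.
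\end{corollary}

\begin{proof}
Let $Z$ be non-invertible with $S_{XZ}\neq 0$. Either $Z$ is not coprime to $X$, or $X\otimes Z$ is simple. In both cases $p\sim u$ for some $u\in\pi(Z)$. For $Z=Y$ this would give $p\sim u\sim q$, so $S_{XY}=0$. If $S_{YZ}\neq0$ as well, then $q\sim u'$ for some $u'\in\pi(Z)$, and $p\sim u\sim u'\sim q$, a contradiction.
\end{proof}

Suppose now that $\C$ is non-degenerate. Then the $\chi_Z$ are all the characters of $K(\C)$, and the coefficient of $\un$ in an element $v\in K(\C)\otimes\mathbb C$ is
\begin{equation}\label{trace}
\frac{1}{\FPdim\C}\sum_{Z\in\Irr(\C)}d_Z^2\,\chi_Z(v).
\end{equation}
Also $\C_{ad}=\C_{pt}'$ and $\C_{pt}=\C_{ad}'$, so $\FPdim\C=|\Inv(\C)|\FPdim\C_{ad}$ \cite[Corollary 3.27]{DGNO}.

\begin{lemma}\label{regular}
Let $\C$ be non-degenerate and put $N=\FPdim\C_{ad}$.
\begin{enumerate}
\item[(i)] For every simple $X$, $|\St(X)|$ divides $N$, and $d_X^2$ divides $N|\St(X)|$.
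\item[(ii)] The vertex set of $\Delta(\C)$ is $\pi(N)$.
\item[(iii)] Let $X_1,\dots,X_j$ be simple objects with $\prod_iS_{X_iZ}=0$ for every non-invertible simple $Z$. Let $\C_u$ be the component of the universal grading containing their product. Then
$$X_1\cdots X_j=\frac{d_{X_1}\cdots d_{X_j}}{N}\sum_{W\in\Irr(\C_u)}d_W\,W,$$
and every vertex of $\Delta(\C)$ lies in some $\pi(X_i)$.
\item[(iv)] For every vertex $p$ there is a non-invertible simple $Z$ such that $S_{XZ}\neq 0$ for all simple $X$ with $p\notin\pi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\St(X)$ generates a fusion subcategory of $\C_{ad}$, so its order divides $N$. The coefficient of $\un$ in $XX^*R_{\C_{pt}}$ is $|\St(X)|$. By \eqref{trace},
$$N|\St(X)|/d_X^2=\sum_{Z\in\Irr(\C_{ad})}|\chi_X(Z)|^2,$$
and the right-hand side is an algebraic integer.

(ii) By (i), every vertex divides $N$. The converse is \cite[Theorem 1.16]{BP}; see also \cite[Theorem 1.1]{burciu}.

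(iii) Put $v=X_1\cdots X_j$. Evaluating characters, we find $v=vR_{\C_{ad}}/N$. The formula follows, since $VR_{\C_{ad}}=d_V\sum_{W\in\Irr(\C_u)}d_WW$ for every $V\in\Irr(\C_u)$. Apply the formula to the list $X_1,X_1^*,\dots,X_j,X_j^*$ and take the coefficient of $\un$. This shows that $N$ divides $\prod_id_{X_i}^2$.

(iv) Otherwise (iii) would apply to the list of all simple $X$ with $p\notin\pi(X)$, and $p$ would not be a vertex.
\end{proof}

\subsection{Tannakian subcategories}\label{ss-tann}

Let $\Rep G\subseteq\C$ be a Tannakian subcategory. Then $\C=\D^G$ for a braided $G$-crossed fusion category $\D=\bigoplus_{g\in G}\D_g$. The forgetful functor $F:\C\to\D$ restricts to a braided functor $(\Rep G)'\to\D_e$. The category $\C$ is non-degenerate if and only if $\D_e$ is non-degenerate and the grading is faithful, and then $\FPdim\C=|G|^2\FPdim\D_e$. See \cite[Section 4.4]{DGNO}.

By \cite[Corollary 2.13]{BN}, a simple object $X$ of $\C$ is given by a simple object $x$ of $\D$, up to the action of $G$, and an irreducible projective representation $U$ of the stabilizer $G_x$, with a cocycle determined by $x$. We say that $X$ \emph{lies over} $x$. The object $F(X)$ contains each conjugate of $x$ with multiplicity $\dim U$, and
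\begin{equation}\label{dim}
d_X=m_X\,d_x,\qquad m_X:=[G:G_x]\dim U.
\end{equation}
The integer $m_X$ divides $|G|$, and $F(X)$ is simple exactly when $m_X=1$. By \eqref{dim}, $\Delta(\D_e)$ is a subgraph of $\Delta(\C)$.

Let $\Irr_g(\C)$ be the set of simple objects lying over objects of $\D_g$. If $x\in\D_g$, then $G_x\subseteq C_G(g)$. So $|g^G|$ divides $m_X$ for all $X\in\Irr_g(\C)$. In particular, if $\C$ is non-degenerate, then $\Delta'(G)$ is a subgraph of $\Delta(\C)$.

With the appropriate convention for the grading, $\chi_X(W)=\tr_W(g)$ for $X\in\Irr_g(\C)$ and $W\in\Rep G$. Thus $W$ centralizes $X$ if and only if $g$ acts trivially on $W$.

The largest subobject of $X\otimes X^*$ belonging to $\Rep G$ is the $G$-module $\End_\D(F(X))$. Its character is
\begin{equation}\label{alpha}
\alpha_X=\Ind_{G_x}^G|\tr U|^2.
\end{equation}

We shall use two further facts.
\begin{enumerate}
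\item[(E1)] If $F(X)$ is simple, then $X\otimes W$ is simple for all $W\in\Irr(\Rep G)$ \cite[Corollary 6.2]{NP}.
\item[(E2)] Let a finite group $G$ act on a fusion category. A $G$-fixed invertible object of order prime to $|G|$ is the image of an invertible object of the equivariantization. Indeed, the obstruction is a homomorphism from the group of fixed invertible objects to $H^2(G,\mathbb C^*)$ \cite[Lemma 7.10]{NP}, and the latter group is killed by $|G|$.
\end{enumerate}

\begin{lemma}\label{near}
If $G$ is nonabelian, then every vertex $p$ of $\Delta(\C)$ satisfies $p\sim s$ for some $s\in\pi(G)$.
\end{lemma}

\begin{proof}
Let $p\in\pi(X)$. We may assume that $\pi(X)\cap\pi(G)=\emptyset$. Then $m_X=1$, and we apply (E1) with $W$ nonlinear.
\end{proof}

\begin{lemma}\label{sector}
If $\C$ is non-degenerate, then for all $X\in\Irr(\C)$ and $g\in G$,
$$\sum_{Z\in\Irr_g(\C)}|S_{XZ}|^2=\alpha_X(g)\,\frac{|g^G|}{|G|}\,\FPdim\C.$$
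\end{lemma}

\begin{proof}
Let $\varepsilon=\frac{|g^G|}{|G|}\sum_{W\in\Irr(\Rep G)}\overline{\tr_W(g)}\,W$. Then $\chi_Z(\varepsilon)$ is $1$ for $Z\in\Irr_g(\C)$ and $0$ for all other $Z$. The coefficient of $\un$ in $\varepsilon XX^*$ is $\alpha_X(g)|g^G|/|G|$. Now use \eqref{trace}.
\end{proof}

The crossed braiding gives $\delta\otimes\tau\cong\tau\otimes\delta\cong g(\delta)\otimes\tau$ for $\delta\in\Inv(\D_e)$ and $\tau\in\Irr(\D_g)$. Hence
\begin{equation}\label{commutator}
\delta^{-1}g(\delta)\in\St(\tau).
\end{equation}

\begin{lemma}\label{torsor}
Suppose that $\C$ is non-degenerate and that $\D_e$ is pointed, with $A=\Inv(\D_e)$. Put $[A,g]=\{a^{-1}g(a):a\in A\}$. Then $\Irr(\D_g)$ is a torsor over $A/[A,g]$, and $d_\tau^2=|[A,g]|$ for all $\tau\in\Irr(\D_g)$.
\end{lemma}

\begin{proof}
Since $\D_g$ is an indecomposable $\D_e$-module category, $A$ acts transitively on $\Irr(\D_g)$. The rank of $\D_g$ is the number of simple objects of $\D_e$ fixed by $g$ \cite{bischoff}, which is $[A:[A,g]]$. Together with \eqref{commutator}, this gives $\St(\tau)=[A,g]$. Finally, $\tau\otimes\tau^*$ is the sum of the elements of $\St(\tau)$.
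\end{proof}

\section{The graph of a non-degenerate fusion category}\label{s-nondeg}

In this section $\C$ is weakly integral and non-degenerate, and $N=\FPdim\C_{ad}$.

\subsection{Vertices at distance at least four}

\begin{lemma}\label{reduction}
Suppose that $\Delta(\C)$ has vertices $p,q$ with $\dist(p,q)\geq 4$. Then:
\begin{enumerate}
\item[(i)] If $\Rep G\subseteq\C$ is Tannakian and $G$ is just nonabelian, then $G$ is of type \emph{(B)}.
\item[(ii)] $\C$ has no Tannakian subcategory $\Rep(G_1\times G_2)$ with $G_1$ and $G_2$ nonabelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Type (A) is excluded by Lemma \ref{near}. Let $G$ be of type (C) and put $M=[G,G]$. By Lemma \ref{typeC}, $\pi(M)$ is a clique of $\Delta(\C)$. We show that every vertex $v$ satisfies $v\sim s$ for some $s\in\pi(M)$. This gives the contradiction $\dist(p,q)\leq 3$.

For $v\in\pi(G)$ the claim follows from Lemma \ref{typeC}. Otherwise, by \eqref{dim}, $v$ divides $d_x^2$ for some $x\in\Irr(\D)$. If $M\not\subseteq G_x$, then $[M:M\cap G_x]>1$ divides $[G:G_x]$, and we are done. Suppose that $M\subseteq G_x$. The twisted group algebra of $M$ is not commutative, so it has a simple module whose dimension is greater than $1$ and divides $|M|$. By Clifford theory, this dimension divides $\dim U$ for any irreducible $U$ of $G_x$ lying above that module. The claim follows from \eqref{dim}.

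(ii) Passing to quotients, we may assume that $G_1$ and $G_2$ are just nonabelian. By Lemma \ref{near}, $p\sim s_1$ and $q\sim s_2$ with $s_i\in\pi(G_i)$. Each $s_i$ divides a class size of $G_i$, so $s_1\sim s_2$ in $\Delta'(G_1\times G_2)$, and hence in $\Delta(\C)$. Again $\dist(p,q)\leq 3$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $\Delta(\C)$ has vertices $p,q$ with $\dist(p,q)\geq 4$. Then there are non-invertible simple objects $X\in\C$ and $Y\in\C_{ad}$ such that:
\begin{enumerate}
\item[(i)] $S_{XZ}S_{YZ}=0$ for every non-invertible simple $Z$;
\item[(ii)] $\Delta(\C)$ is the disjoint union of the complete graphs on $\pi(X)$ and $\pi(Y)$;
\item[(iii)] $S_{YZ}=0$ for every non-invertible simple $Z$ with $\pi(Z)\subseteq\pi(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note first that (i) implies (ii). By Lemma \ref{regular} (iii), the cliques $\pi(X)$ and $\pi(Y)$ cover the vertex set. If they met, or were joined by an edge, all distances would be at most $3$.

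We use induction on $\FPdim\C$.

\medbreak
\emph{Case 1: every Tannakian subcategory of $\C$ is pointed.} By Corollary \ref{pointed-tann}, (i) holds for any $X,Y$ with $p\in\pi(X)$ and $q\in\pi(Y)$. So $\Delta(\C)$ has two components. The category $\C_{ad}$ is not pointed: otherwise the only common constituent of $X\otimes X^*$ and $Y\otimes Y^*$ would be $\un$, and $X\otimes Y$ would be simple.

Now choose a new non-invertible simple $Y\in\C_{ad}$, and a non-invertible simple $X$ whose primes lie in the other component. Corollary \ref{pointed-tann} gives (i) and (iii) for this pair.

\medbreak
\emph{Case 2: $\C$ has a non-pointed Tannakian subcategory.} By Lemma \ref{reduction} (i), $\C$ contains a Tannakian subcategory $\Rep G$ with $G=K\rtimes H$ of type (B). We keep the notation of Subsection \ref{ss-tann}. Let $K$ be an $r$-group, let $m=|H|$, and fix a generator $h$ of $H$. The normal closure of $h$ is $G$. We have
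$$r\in\pi(T)\ \text{ for } T\in\Irr_h(\C),\qquad \pi(m)\subseteq\pi(Y)\ \text{ for } Y\in\Irr_k(\C),\ e\neq k\in K.$$
The set $\pi(m)$ is a clique. By Lemma \ref{near}, after possibly interchanging $p$ and $q$, we have
$$p\sim r\qquad\text{and}\qquad q\sim t\ \text{ for some } t\in\pi(m).$$

Let $\Ss$ be the set of non-invertible simple $Z$ such that $F(Z)$ is simple. The degree of such an $F(Z)$ is central in $G$, so $F(Z)\in\D_e$. By (E1), for $Z\in\Ss$ and $u\in\pi(Z)$,
\begin{equation}\label{dagger}
u\sim t'\ \text{ for all } t'\in\pi(m),\qquad\text{and hence}\qquad u\not\sim p.
\end{equation}
Lemma \ref{sector}, formula \eqref{alpha} and Lemma \ref{typeB} give the following criterion.
\begin{enumerate}
\item[($*$)] Let $Z$ be a non-invertible simple object. If $S_{TZ}S_{YZ}\neq 0$ for some $T\in\Irr_h(\C)$ and $Y\in\Irr_k(\C)$, $e\neq k\in K$, then $Z\in\Ss$.
\end{enumerate}

\medbreak
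\emph{Step 1. There is $X\in\Irr_h(\C)$ with $p\in\pi(X)$.}

Suppose not. Since $p\not\sim t$, we also have $p\notin\pi(Y)$ for all $Y\in\Irr_k(\C)$, $e\neq k\in K$. Let $Z$ be given by Lemma \ref{regular} (iv) for the vertex $p$. Then $Z\in\Ss$ by ($*$), and $S_{TZ}\neq 0$ for all $T\in\Irr_h(\C)$.

If $Z$ were coprime to all such $T$, then $|S_{TZ}|=d_Td_Z$ for all of them, by Lemma \ref{coprime} (i). Comparing Lemma \ref{sector} for the objects $Z$ and $\un$, we would get $d_Z^2=\alpha_Z(h)=1$. So there is a prime $u\in\pi(Z)\cap\pi(T)$ for some $T\in\Irr_h(\C)$, and
\begin{equation}\label{path}
p\sim r\sim u.
\end{equation}

By \eqref{dagger} and \eqref{path}, $q\notin\pi(m)$. Also $p\notin\pi(m)$ because $p\not\sim t$, while $p\neq r$ by our supposition and $q\neq r$ because $p\sim r$. Thus neither $p$ nor $q$ divides $|G|$. Neither lies in $\pi(T)$ for any $T\in\Irr_h(\C)$: for $p$ this is our supposition, and for $q$ it holds because $q\not\sim r$.

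We claim that each $v\in\{p,q\}$ is a vertex of $\Delta(\D_e)$. Suppose that it is not, and let $A_v$ be the Sylow $v$-subgroup of $\Inv(\D_e)$. By Lemma \ref{regular} (ii), $|A_v|$ is the $v$-part of $\FPdim\D_e$, and hence of $\FPdim\C$. For $\tau\in\Irr(\D_h)$ the order of $\St(\tau)$ divides $d_\tau^2$, which is prime to $v$. By \eqref{commutator}, $h$ acts trivially on $A_v$, and therefore so does $G$. By (E2), $|A_v|$ divides $|\Inv(\C)|$. Then $v$ does not divide $N$, contrary to Lemma \ref{regular} (ii). This proves the claim.

The distance between $p$ and $q$ in the subgraph $\Delta(\D_e)$ is at least $4$. By induction, $\Delta(\D_e)$ is the union of two complete graphs, one containing $p$ and the other $q$. Since $F(Z)\in\Irr(\D_e)$, the prime $u$ is a vertex of $\Delta(\D_e)$. As $u\not\sim p$, we get $u\sim q$. Then $\dist(p,q)\leq 3$ by \eqref{path}, a contradiction.

\medbreak
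\emph{Step 2. Choice of $Y$ and proof of \emph{(i)}.}

Let $X$ be as in Step 1, and let $h'\neq h$ be a conjugate of $h$. Then $k=h'h^{-1}$ is a nontrivial element of $K$, and $F(X\otimes X^*)$ has a nonzero component in $\D_k$. So $X\otimes X^*$ has a simple constituent $Y\in\Irr_k(\C)$. This $Y$ is non-invertible and belongs to $\C_{ad}$.

Suppose that $S_{XZ}S_{YZ}\neq 0$ for a non-invertible simple $Z$. Then $Z\in\Ss$ by ($*$). By \eqref{dagger}, $Z$ is coprime to $X$ and $X\otimes Z$ is not simple. Lemma \ref{coprime} (ii) gives a Tannakian subcategory $\Rep G_2$, with $G_2$ nonabelian, which centralizes $X$ and is generated by a constituent of $Z\otimes Z^*$.

Since $F(Z)\in\D_e$, the subcategory $\Rep G_2$ centralizes $\Rep G$. An object of $\Rep G_2\cap\Rep G$ centralizes $X$, so $h$ acts trivially on it, and therefore it is trivial. Hence the two subcategories generate a Tannakian subcategory $\Rep(G\times G_2)$. This contradicts Lemma \ref{reduction} (ii). So (i) holds, and with it (ii).

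\medbreak
\emph{Step 3. Proof of \emph{(iii)}.}

Let $Z$ be a non-invertible simple object with $\pi(Z)\subseteq\pi(X)$, and suppose that $S_{YZ}\neq 0$. By (ii), $Z$ is coprime to $Y$, so $Z\otimes Z^*$ centralizes $Y$. Then $k$, and hence all of $K$, acts trivially on $\End_\D(F(Z))$. This module is therefore the sum of the linear characters of $G/K$ that belong to $\St(Z)$, each taken once. Their number divides both $m$ and $d_Z^2$, so it is $1$. Thus $Z\in\Ss$. But every $u\in\pi(Z)\subseteq\pi(X)$ satisfies $u\sim p$, contrary to \eqref{dagger}.
\end{proof}

\subsection{The disconnected case}

\begin{proposition}\label{structure}
If $\Delta(\C)$ is disconnected, then $\C$ is a Frobenius gauging.
\end{proposition}

\begin{proof}
Let $X,Y$ be as in Proposition \ref{key}. By Lemma \ref{regular} (ii), we can write $N=\nu m$ with $\pi(\nu)=\pi(X)$ and $\pi(m)=\pi(Y)$.

\medbreak
\emph{The cyclic group.} Since $Y\in\C_{ad}$, the number $d_Y$ is an integer and $X\otimes Y$ has the same degree as $X$ in the universal grading. By Lemma \ref{regular} (iii), the multiplicity of $X$ in $X\otimes Y$ is $d_X^2d_Y/N$. Hence $m$ divides $d_Y$. On the other hand, Lemma \ref{regular} (i) shows that $|\St(Y)|$ divides $m$ and that $d_Y^2$ divides $m|\St(Y)|$. Therefore
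$$d_Y=|\St(Y)|=m.$$
The elements $\delta$ of $\St(Y)$ lie in $\C_{ad}\cap\C_{pt}$. So they centralize each other and $Y$, and $\delta\otimes Y\cong Y$ gives $\theta_\delta=1$. They thus generate a Tannakian subcategory $\Rep H$, with $H$ abelian of order $m>1$. We shall see below that $H$ is cyclic.

Write $\C=\D^H$. Since $\Rep H\subseteq\C_{ad}\subseteq(\Rep H)'$, the image of $\C_{ad}$ under $F$ generates a fusion subcategory $\B\subseteq\D_e$ of dimension $\nu$. If $z$ and $z'$ are conjugate simple objects of $\D$ and $Z$ lies over them, then $z'\otimes z^*$ is a summand of $F(Z\otimes Z^*)$. Hence
\begin{equation}\label{inB}
z'\otimes z^*\in\B.
\end{equation}

Let $Y$ correspond to the pair $(y,U)$. Then $y\in\B$, and
$$[H:H_y](\dim U)^2=\alpha_Y(e)=m=d_Y=[H:H_y](\dim U)\,d_y.$$
So $d_y=\dim U$, which divides $m$. But $\B$ is braided, so $d_y$ also divides $\nu$ \cite[Theorem 2.11]{ENO2}. Hence $y$ is invertible, $\dim U=1$ and $H_y=1$.

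\medbreak
\emph{The category $\D_e$ is pointed.} By \eqref{inB}, $(\D_e)_{ad}\subseteq\B$. So all vertices of $\Delta(\D_e)$ lie in $\pi(\nu)$. Suppose that $z\in\Irr(\D_e)$ is not invertible, and let $Z$ lie over $z$. Then $\pi(Z)$ meets $\pi(X)$, and so is contained in it. Thus $m_Z=1$, that is, $F(Z)=z$ and $H$ fixes $z$. Computing in $\D_e$, we find
$$S_{YZ}=\sum_{h\in H}S_{h(y),z}=m\,S_{y,z}\neq 0,$$
because $y$ is invertible. This contradicts Proposition \ref{key} (iii).

\medbreak
\emph{The action on $A=\Inv(\D_e)$.} Let $K$ be the subgroup generated by the $[A,h]$, $h\in H$, and let $L=A^H$. By \eqref{inB}, $|K|$ divides $\nu$. So $H$ acts trivially on the Sylow subgroups of $A$ for primes outside $\pi(\nu)$, and coprimely on the others. Hence $A=K\times L$. The action is faithful, since $H_y=1$, and in particular $K\neq 1$.

Let $e\neq h\in H$ and $\tau\in\Irr(\D_h)$. By Lemma \ref{torsor}, $d_\tau^2=|[A,h]|$ is a divisor of $\nu$ greater than $1$. So an object $T$ lying over $\tau$ has $\pi(T)\subseteq\pi(X)$. Then $m_T=1$, and $H$ fixes $\tau$. Thus $H$ acts trivially on the torsor $\Irr(\D_h)$, and therefore on $A/[A,h]$. It follows that $K=[A,h]=[K,h]$.

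So the endomorphism $a\mapsto a^{-1}h(a)$ of $K$ is surjective, hence injective, and $h$ has no nontrivial fixed point in $K$. Finally, an abelian group acting in this way on a nontrivial finite abelian group is cyclic.
\end{proof}

\subsection{Proof of Theorem \ref{main-nondeg}}

\begin{proof}
Part (i) follows from Proposition \ref{key} (ii). In view of Proposition \ref{structure}, and since $m$ and $n$ are coprime and greater than $1$, part (ii) follows from part (iii).

To prove (iii), let $\C=\D^H$ be a Frobenius gauging and put $A=K\times L$. As $H$ is cyclic, all cocycles in \eqref{dim} are trivial. Each element of $L$ gives $m$ invertible objects. The group $H$ acts freely on $A\setminus L$, which gives $l(n-1)/m$ simple objects of dimension $m$.

Let $e\neq g\in H$. Then $[A,g]=K$, so by Lemma \ref{torsor} the set $\Irr(\D_g)$ consists of $l$ objects of dimension $\sqrt n$. We show that $H$ fixes them all. Since $H$ acts trivially on $A/K$, it is enough to find one fixed object.

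Let $h$ generate $H$, write $g=h^j$ with $0<j<m$, and let $\tau\in\Irr(\D_h)$. The crossed braiding $\tau\otimes\tau^*\cong h(\tau^*)\otimes\tau$ shows that $h$ fixes $\tau$. We have $\tau\otimes\tau^*\cong\bigoplus_{a\in K}a$, and $\tau\otimes a\cong\tau$ for $a\in K$. Hence all constituents of $\tau^{\otimes j}\otimes(\tau^{\otimes j})^*$ belong to $K$. So any two simple constituents of $\tau^{\otimes j}$ differ by an element of $K$, and are therefore isomorphic. This unique constituent lies in $\D_g$ and is fixed by $H$.

We thus obtain $lm(m-1)$ simple objects of dimension $\sqrt n$. The description of the graph follows. Finally, if $X$ is simple of dimension $m$, then $\alpha_X$ is the regular character of $H$. By Lemma \ref{sector}, $S_{XY}=0$ for all $Y\in\Irr_g(\C)$ with $g\neq e$.
\end{proof}

\begin{example}\label{ex-diam}
Let $G=(\mathbb Z_5\times\mathbb Z_7)\rtimes\mathbb Z_6$, where a generator of $\mathbb Z_6$ acts by $-1$ on $\mathbb Z_5$ and by an automorphism of order $6$ on $\mathbb Z_7$. The class sizes and the character degrees of the corresponding centralizers are as follows.
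$$\begin{array}{c|ccccccc}
\text{class size}&1&2&6&7&14&35\\ \hline
\text{degrees}&1,2,6&1,3&1&1,2&1&1
\end{array}$$
So the simple objects of $\Z(\Rep G)$ have dimensions $1,2,6,7,14,35$. Its prime graph is the path with consecutive vertices $3,2,7,5$, which has diameter $3$.
\end{example}

\begin{example}
By Theorem \ref{main-nondeg}, the disconnected examples in \cite[Section 4]{NP} are Frobenius gaugings. The categories of dimension $36$ coming from $\mathfrak{sl}_3$ have parameters $(3,4,1)$. The center of a Tambara-Yamagami category on a group of odd order $n>1$ has parameters $(2,n,n)$.
\end{example}

\section{The graph of an arbitrary braided fusion category}\label{s-deg}

In this section $\C$ is any weakly integral braided fusion category. The next proposition extends \cite[Proposition 10.4]{NP} to degenerate categories.

\begin{proposition}\label{deg-pointed}
If every Tannakian subcategory of $\C$ is pointed, then $\Delta(\C)$ has at most two components.
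\end{proposition}

\begin{proof}
We first show that a character $\mu$ of $K(\C)$ with $\mu(R_{\C'})\neq 0$ is of the form $\chi_Z$, with $Z\in\Irr(\C)$. Regard $\C$ as a subcategory of the non-degenerate category $\Z(\C)$, in which its centralizer is $\C^{\rev}$. Then $\mu$ is the restriction of $\chi_V$ for some simple $V\in\Z(\C)$, and $V$ centralizes $\C'=\C\cap\C^{\rev}$. So $V$ is a constituent of $Z\otimes Z_1$, with $Z\in\Irr(\C)$ and $Z_1\in\Irr(\C^{\rev})$. Since $Z_1$ centralizes $\C$, we get $\mu=\chi_Z$.

Let $E\in K(\C)\otimes\mathbb C$ be the element which takes the value $\FPdim\C'$ at the characters $\chi_\delta$, $\delta\in\Inv(\C)$, and the value $0$ at all other characters. Suppose that $X_1,X_2,X_3$ are non-invertible simple objects whose primes lie in three different components. By Corollary \ref{pointed-tann} and the previous paragraph,
\begin{equation}\label{three}
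X_iX_i^*X_jX_j^*R_{\C'}=d_{X_i}^2d_{X_j}^2\,E,\qquad i\neq j.
\end{equation}
The category $\C'$ is symmetric, hence integral. So the left-hand sides have nonnegative integer coefficients, and the coefficient of $\un$ is positive. The three numbers $d_{X_i}^2d_{X_j}^2$ have no common divisor. Therefore $E$ has nonnegative integer coefficients, and its coefficient $c$ at $\un$ is at least $1$.

By \eqref{three}, $WE=d_WE$ for $W\in\Irr(\C')$, so the coefficient of $W$ in $E$ is $c\,d_W$. Since $\FPdim E=\FPdim\C'$, we conclude that $E=R_{\C'}$. Then \eqref{three} shows that $X_1\otimes X_1^*\in\C'$. Hence $|S_{X_1X_2}|=d_{X_1}d_{X_2}\neq0$, contrary to Corollary \ref{pointed-tann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-braided}]
By Proposition \ref{deg-pointed}, we may assume that $\C$ contains a Tannakian subcategory $\Rep G$ with $G$ just nonabelian. By Lemma \ref{near}, every component of $\Delta(\C)$ meets $\pi(G)$.

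If $G$ is of type (A), there is one component. If it is of type (B), there are at most two, because $\pi(m)$ is a clique. This covers the case where $\C$ is solvable, since $G$ is then solvable \cite[Proposition 4.5]{ENO2}.

If $G$ is of type (C), then $\pi(G)$ is the vertex set of $\Delta(G)$ by Theorem \ref{degrees} (i). As $\Delta(G)$ is a subgraph of $\Delta(\C)$, the graph $\Delta(\C)$ has no more components than $\Delta(G)$. So there are at most three, and (i) is proved.

\medbreak
Suppose that there are three. By Theorem \ref{degrees} (iii), $G\cong\SL(2,2^f)$ with $f\geq2$, and the sets $\{2\}$, $\pi(2^f-1)$ and $\pi(2^f+1)$ lie in different components of $\Delta(\C)$. Write $\C=\D^G$ and let $x\in\Irr(\D)$. By \eqref{dim}, for every $X$ lying over $x$, the number $m_X$ divides one of $2^f$, $2^f-1$ and $2^f+1$.

A proper subgroup of $G$ has index at least $2^f+1$, with equality only for the Borel subgroups, which are nonabelian \cite[II.8.27]{huppert}. If $G_x$ were a Borel subgroup, we could choose $U$ with $\dim U>1$, and then $m_X>2^f+1$. Hence $G_x=G$. In particular the degree of $x$ is central in $G$. So $\D=\D_e$, that is, $\Rep G\subseteq\C'$.

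The Schur multiplier of $G$ is trivial for $f\geq 3$. For $f=2$, the only nontrivial class admits an irreducible projective representation of dimension $6$, and $m_X=6$ is impossible. So the cocycle of $x$ is trivial, and $x=F(X)$ for some simple $X$. The objects lying over $x$ are the $X\otimes W$, with $W\in\Irr(\Rep G)$. A prime in $\pi(X)$ would then be connected with all three components, so $X$ is invertible.

Thus $\C$ is generated by $\Rep G$ and $\C_{pt}$. These subcategories centralize each other, and their intersection is trivial because $G$ is perfect. Hence $\C\cong\Rep G\boxtimes\C_{pt}$. The converse follows from Theorem \ref{degrees} (iii).
\end{proof}

\section{Weakly group-theoretical categories}\label{s-wgt}

Let $\C$ be as in Theorem \ref{main-wgt}. By \cite[Theorem 1.1]{natale-core}, the core of $\C$ is pointed. So $\C=\D^G$, where $\D$ is a faithfully graded braided $G$-crossed fusion category and $\D_e$ is pointed and non-degenerate. We shall compare $\Delta(\C)$ with the class size graph of an auxiliary group.

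Write $A=\Inv(\D_e)$ additively, and let $A_p$ be its Sylow $p$-subgroup. By \eqref{dim} and Lemma \ref{torsor}, for all $g\in G$ and $\tau\in\Irr(\D_g)$ the prime divisors of
\begin{equation}\label{clique}
|g^G|\cdot|[A,g]|\cdot|\tau^{C_G(g)}|
\end{equation}
form a clique of $\Delta(\C)$. Here $\tau^{C_G(g)}$ denotes the orbit of $\tau$.

Let $\sigma$ be the set of all primes $p$ for which $G$ has a central, possibly trivial, Sylow $p$-subgroup $P_p$. Put $P_\sigma=\prod_{p\in\sigma}P_p$, and define
\begin{align*}
\beta_1&=\{p\in\sigma: P_p\text{ acts nontrivially on }A_p\},\\
\beta_2&=\{p\in\sigma: P_p\text{ acts trivially on $A$, and $G$ acts trivially on }A_p\}.
\end{align*}
Call a vertex \emph{universal} if it is adjacent to all other vertices.

\begin{lemma}\label{universal}
Every $p\in\beta_1$ is a universal vertex of $\Delta(\C)$. Every $p\in\beta_2$ is either a universal vertex or not a vertex.
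\end{lemma}

\begin{proof}
Let $p\in\beta_2$ and write $G=P\times G_1$, where $P=P_p$. By Lemma \ref{torsor}, the category $\bigoplus_{z\in P}\D_z$ is pointed. Its group of invertible objects is a central extension of $P$ by $A$. This group therefore has a unique Sylow $p$-subgroup $\widetilde A$, of order $|A_p||P|$. The $p'$-group $G_1$ acts trivially on $A_p$ and on $\widetilde A/A_p\cong P$, and hence on $\widetilde A$.

Let $\Pp\subseteq\D$ be the subcategory generated by $\widetilde A$. By (E2), $\Inv(\Pp^{G_1})$ is a central extension of $\widetilde A$ by the $p'$-group of linear characters of $G_1$. Its unique Sylow $p$-subgroup generates a $P$-stable fusion subcategory of $\D^{G_1}$. The $P$-equivariantization of the latter is a fusion subcategory $\C_p$ of $(\D^{G_1})^P\cong\C$, of dimension $|A_p||P|^2$.

This number is the $p$-part of $\FPdim\C=|A||G|^2$. So $\C_p'$ has dimension prime to $p$, the intersection $\C_p\cap\C_p'$ is trivial, and $\C\cong\C_p\boxtimes\C_p'$. The first factor has no vertex other than $p$, and $p$ is not a vertex for the second. This proves the assertion about $\beta_2$.

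\medbreak
Let $p\in\beta_1$, and let $z\in P_p$ act nontrivially on $A_p$. Then $p$ divides $|[A,z]|$, so $p$ is a vertex. Let $q\neq p$ be a vertex. By the first part, we may assume that $q\notin\beta_2$. We use \eqref{clique}, and the fact that no group is a union of two proper subgroups.

If $q\notin\sigma$, choose $g$ with $q$ dividing $|g^G|$. The elements $g$ and $gz$ have the same class size, and one of them acts nontrivially on $A_p$. If $q\in\sigma$ and $G$ acts nontrivially on $A_q$, choose $g$ acting nontrivially on both $A_p$ and $A_q$. If $q\in\sigma$ and $P_q$ acts nontrivially on $A$, take $g=e$ and an element $\tau\in A$ fixed by neither $P_p$ nor $P_q$. In each case $p\sim q$.
\end{proof}

Put $B_p=A_p$ for $p\in\sigma$, and $B_p=[A_p,P_\sigma]$ for $p\notin\sigma$. By coprime action, $B=\bigoplus_pB_p$ is a direct summand of the $G$-module $A$. Let $\widetilde G=B\rtimes G$.

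\begin{lemma}\label{compare}
The vertices of $\Delta'(\widetilde G)$ are the primes outside $\beta_2$. If $p,q\notin\beta_1$ and $p\sim q$ in $\Delta'(\widetilde G)$, then $p\sim q$ in $\Delta(\C)$.
\end{lemma}

\begin{proof}
A prime outside $\sigma$ divides a class size of the quotient $G$ of $\widetilde G$. Let $p\in\sigma$. By coprime action, $P_p$ acts trivially on $A$ if and only if it acts trivially on $B$. So the Sylow subgroup $A_p\rtimes P_p$ of $\widetilde G$ is central if and only if $p\in\beta_2$. This proves the first claim.

Let $(b,g)\in\widetilde G$ and put $C=C_G(g)$. The class of $(b,g)$ has size
$$|g^G|\cdot|[B,g]|\cdot|\bar b^{\,C}|,$$
where $\bar b=(\bar b_p)$ is the image of $b$ in $\bigoplus_p\bar B_p$, and $\bar B_p=B_p/[B_p,g]$. In view of \eqref{clique}, it suffices to find $\tau\in\Irr(\D_g)$ such that every prime $\ell\notin\beta_1$ dividing $|\bar b^{\,C}|$ also divides $|\tau^C|$.

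The torsor $\Irr(\D_g)$ maps $C$-equivariantly onto a product $\prod_p\Omega_p$, where $\Omega_p$ is a torsor over $\bar B_p$. We choose a point $\omega_p\in\Omega_p$ for each $p$, using the fact that a $p'$-group acting affinely on $\Omega_p$ has a fixed point.
\begin{itemize}
\item If $p\notin\sigma$, then $P_\sigma$ has no nonzero fixed point in $\bar B_p$. So it has exactly one fixed point $\omega_p$ in $\Omega_p$. As $P_\sigma$ is central, $C$ fixes $\omega_p$.
\item If $p\in\sigma$, let $\omega_p$ be a fixed point of the normal $p$-complement of $C$.
\end{itemize}
Let $\tau$ be a preimage of $(\omega_p+\bar b_p)_p$.

Suppose that $\ell\notin\beta_1$ does not divide $|\tau^C|$. Then a Sylow $\ell$-subgroup $\Lambda$ of $C$ fixes $\tau$. Unless $p=\ell\in\sigma$, the group $\Lambda$ fixes $\omega_p$, and therefore it fixes $\bar b_p$. If $p=\ell\in\sigma$, then $\Lambda=P_\ell$ acts trivially on $\bar B_\ell$, because $\ell\notin\beta_1$. Thus $\Lambda$ fixes $\bar b$, and $\ell$ does not divide $|\bar b^{\,C}|$.
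\end{proof}

\begin{proof}[Proof of Theorem \ref{main-wgt}]
By Lemma \ref{compare} and Theorem \ref{classes} (iii), the primes outside $\beta_1\cup\beta_2$ are vertices of $\Delta(\C)$ and form a union of two cliques. By Lemma \ref{universal}, all other vertices are universal and can be added to either clique. So the complement of $\Delta(\C)$ is bipartite.

Suppose that $\C$ is not solvable. Since $A$ is abelian, $G$ is not solvable \cite[Proposition 4.5]{ENO2}, and neither is $\widetilde G$. If $\Delta(\C)$ has a universal vertex, its diameter is at most $2$. Otherwise $\beta_1=\emptyset$, and $\Delta'(\widetilde G)$ is a subgraph of $\Delta(\C)$ with the same vertices. The result then follows from Theorem \ref{classes} (iv).
\end{proof}

\section{Applications}\label{s-appl}

We first determine which sets with disconnected graph arise from integral modular categories.

\begin{corollary}\label{sets}
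Let $\Sigma$ be a set of positive integers whose prime graph is disconnected. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma$ is the set of dimensions of the simple objects of an integral non-degenerate braided fusion category.
\item[(ii)] $\Sigma=\{1,m,s\}$ with $m,s>1$, and $\ell^b\equiv\pm1\pmod m$ for every prime power $\ell^b$ exactly dividing $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). By Theorem \ref{main-nondeg}, the category is a Frobenius gauging with $|K|=s^2$, and $\Sigma=\{1,m,s\}$. Let $Q$ be the quadratic form of $\D_e$, and let $K_\ell$ be the Sylow $\ell$-subgroup of $K$, of order $\ell^{2b}$. It is an orthogonal summand of $K\times L$, so $Q$ is non-degenerate on it. Hence its Gauss sum is $\sum_{a\in K_\ell}Q(a)=\ell^b\xi$ for a root of unity $\xi$.

The group $H$ preserves $Q$ and acts freely on the nontrivial elements of $K_\ell$. So $\ell^b\xi\equiv1\pmod m$ in the ring of algebraic integers. Thus $\xi$ is congruent modulo $m$ to a rational integer. The ring of integers of $\mathbb Q(\xi)$ has a basis $1,\xi,\xi^2,\dots$, so this forces $\xi=\pm1$. This proves (ii).

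Assume (ii). For each $\ell^b$, put $\mathbb F=\mathbb F_{\ell^b}$ and fix a nontrivial additive character $\psi$ of $\mathbb F$.
\begin{itemize}
\item If $\ell^b\equiv1\pmod m$, let $K_\ell=\mathbb F\times\mathbb F$ and $Q(x,y)=\psi(xy)$. Let a generator of $H=\mathbb Z_m$ act by $(\lambda,\lambda^{-1})$, where $\lambda\in\mathbb F^*$ has order $m$.
\item Otherwise let $K_\ell=\mathbb F_{\ell^{2b}}$ and $Q(x)=\psi(x^{\ell^b+1})$. Let the generator act as multiplication by an element of order $m$, which has norm $1$ over $\mathbb F$. For $m$ and $s$ prime, this action is used in \cite{GPR}.
\end{itemize}
The orthogonal sum $K$ of the $K_\ell$ is a non-degenerate metric group of order $s^2$, on whose nontrivial elements $H$ acts freely. The obstructions to a braided $H$-crossed extension inducing this action lie in $H^3(H,K)$ and $H^4(H,\mathbb C^*)$ \cite{ENO3}, and both groups vanish. We obtain a Frobenius gauging with parameters $(m,s^2,1)$, and (i) follows from Theorem \ref{main-nondeg} (iii).
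\end{proof}

Willems proved that a non-solvable group whose irreducible degrees are prime powers is the product of an abelian group with $\mathbb A_5$ or $\SL(2,8)$ \cite{willems}. The second application is the exact analogue for braided categories. It completes \cite[Theorem 1.3]{NP}, where solvability is proved if at most two primes occur, or if all the primes exceed $7$.

\begin{corollary}\label{primepower}
Let $\C$ be a weakly integral braided fusion category such that $d_X^2$ is a prime power for every non-invertible simple $X$. Then either $\C$ is solvable, or $\C\cong\Rep G\boxtimes\Pp$, where $\Pp$ is pointed and $G$ is $\mathbb A_5$ or $\SL(2,8)$.
\end{corollary}

\begin{proof}
The graph $\Delta(\C)$ has no edges, so it has at most three vertices by Theorem \ref{main-braided}. If it has at most two, the integral category $\C_{ad}$ is solvable by \cite[Theorem 1.3 (a)]{NP}. Then $\C$ is solvable, being an extension of $\C_{ad}$ by an abelian group. If it has three, then $\C\cong\Rep\SL(2,2^f)\boxtimes\Pp$ by Theorem \ref{main-braided} (ii), and Willems' theorem gives $f=2$ or $f=3$.
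\end{proof}

\end{document}
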